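\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\orth}{\bar\rho}
\newcommand{\dm}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Conditional Law of an Exit Time under Correlated Noise:\\
Singularity and Exact Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
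An It\^o process is driven by two independent Brownian motions, and one of them is
observed. We find the local dimension of the conditional law of the time at which the
process first reaches zero. If $\rho\in[0,1)$ is the correlation between the process and
the observed noise at that time, the dimension is
$\dm(\rho)=1-\frac12\rho^2\kappa(\rho)$, where $\kappa(\rho)$ is the second moment of a
filter for the three-dimensional Bessel process. The function $\dm$ decreases strictly
from $1$ to $\frac12$ and equals $1-\rho^2/\pi+O(\rho^4)$. Krylov proved that the
conditional law is singular for Brownian motion in an interval when the observed noise is
strong enough. Our result gives singularity for every nonzero correlation, together with
the exact dimension. It applies to diffusions in smooth domains of any dimension and to
non-Markovian processes with H\"older coefficients.
\end{abstract}

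\section{Introduction}\label{sec:intro}

A first passage time can have a smooth density and yet be confined to a Lebesgue null set
once a part of the driving noise is revealed. We prove that this occurs however weak the
revealed part is, and we measure the null set. The reason is that the process has to stay
alive until it exits. This constraint bends the observed noise on every scale before the
exit, at a fixed energy per unit of logarithmic time, and that energy is the amount by
which the dimension falls below one.

\subsection{The Problem and Krylov's Theorem}
Let $B$ and $W$ be independent Brownian motions, let
\begin{equation}\label{eq:krylov}
X_t=X_0+\sigma B_t+\sigma_1W_t,\qquad X_0\in(0,1),\quad\sigma,\sigma_1>0,
\end{equation}
and let $\tau$ be the exit time of $X$ from $(0,1)$. An observer of $W$ describes $\tau$
through the nondecreasing process
\[
A_t=\Prob(\tau\le t\mid W_s,\ s\le t).
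\]
This process is basic in filtering up to an exit time \cite{KW11}. It is the mass lost
through the boundary by the stochastic heat equation for the conditional density of $X$.
In structural credit models its analogue is the loss of a large portfolio exposed to a
common factor \cite{BHHJR}. If $A$ is continuous, the compensator of $\one_{\{\tau\le t\}}$
for an observer who also sees whether the exit has occurred is
$\int_0^{t\wedge\tau}dA/(1-A)$. The existence of a default intensity, in the sense of
Duffie and Lando \cite{DL}, is therefore a question about the absolute continuity of $A$.

Krylov \cite{Kry16} discovered that $A$ can be singular. His proof passes through the
vanishing of the normal derivative of the conditional density, which he establishes when
$\sigma_1/\sigma$ is sufficiently large. The theorem leaves two questions, which we
formulate as follows.

\begin{problem}\label{pb:1}
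Is $A$ singular for every $\sigma_1>0$, or does an intensity exist when the observed noise
is weak? What happens for general diffusions in general domains?
\end{problem}

\begin{problem}\label{pb:2}
What is the Hausdorff dimension of the measure $dA$?
\end{problem}

We know of no published answer to Problem~\ref{pb:1}, and of no determination of the
dimension for any $\sigma,\sigma_1>0$. The obstacle in Problem~\ref{pb:2} is that $dA$
lives on exceptional times of $W$. Information about a fixed time does not reach them.

\subsection{Main Results}
Let $B$ and $W$ be Brownian motions in $\R^m$ and $\R^{m'}$ and let $\mathcal H$ be a
$\sigma$-field, the three being independent. Let $(\mathcal F_t)$ be the augmented
filtration generated by $\mathcal H$, $B$ and $W$. Consider the real It\^o process
\begin{equation}\label{eq:Y}
Y_t=Y_0+\int_0^tb_s\,ds+\int_0^t\alpha_s\cdot dB_s+\int_0^t\gamma_s\cdot dW_s,
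\qquad \tau=\inf\{t:Y_t=0\},
\end{equation}
with $\mathcal F_0$-measurable $Y_0>0$ and progressive coefficients. We assume:
\begin{quote}
\textbf{(A)} Almost surely, on every compact interval $b$ is bounded and $\alpha,\gamma$
are H\"older continuous with some positive exponent. Moreover $\alpha_\tau\ne0$ almost
surely on $\{\tau<\infty\}$.
\end{quote}
Let $\mu$ be the conditional law of $\tau$ given $W$, restricted to $[0,\infty)$. The
increments of $W$ after $t$ are independent of $\mathcal F_t$, so $\mu([0,t])$ is a
version of $A_t$. The correlation at the exit time is
\[
\rho_\tau:=\frac{|\gamma_\tau|}{\sqrt{|\alpha_\tau|^2+|\gamma_\tau|^2}}\in[0,1).
\]

The dimension is expressed through one filtering problem. For $\rho\in[0,1)$ put
$\orth=\sqrt{1-\rho^2}$. Let $R$ be a three-dimensional Bessel process started at $0$, let
$Z$ be an independent real Brownian motion, and set $V=\rho R+\orth Z$. Define
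\begin{equation}\label{eq:dim}
\kappa(\rho):=\E\Bigl[\E\bigl(R_1^{-1}\bigm|V_s,\ s\le1\bigr)^2\Bigr],
\qquad
\dm(\rho):=1-\frac{\rho^2}{2}\,\kappa(\rho).
\end{equation}

\begin{theorem}[Local Dimension of the Conditional Exit Law]\label{thm:main}
Under \textup{(A)}, almost surely on $\{\tau<\infty\}$,
\[
\lim_{r\downarrow0}\frac{\ln\mu([\tau-r,\tau+r])}{\ln r}=\dm(\rho_\tau).
\]
\end{theorem}

Thus the drift, the starting point and the coefficients before $\tau$ have no influence on
the dimension. The second result locates $\dm$ between elementary functions.

\begin{theorem}[The Dimension Function]\label{thm:dim}
The function $\dm$ is locally Lipschitz and strictly decreasing on $[0,1)$, and
\begin{gather}
1-\frac{\rho^2}{\pi}-\Bigl(\frac12-\frac1\pi\Bigr)\rho^4\ \le\ \dm(\rho)\ \le\
1-\frac{\rho^2}{\pi},\label{eq:weak}\\
\frac{\pi}{2\arccos(-\rho^2)}\ \le\ \dm(\rho)\ \le\
\frac12+\frac{\orth^2}{2}+\sqrt{\frac\pi8}\,\rho\orth.\label{eq:strong}
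\end{gather}
In particular $\frac12<\dm(\rho)<1$ for $0<\rho<1$, and $\dm(\rho)-\frac12\asymp\orth$ as
$\rho\uparrow1$.
\end{theorem}

For example, $0.909\le\dm(\frac12)\le0.921$. The two theorems answer both problems.

\begin{corollary}[Resolution of Problems~\ref{pb:1} and~\ref{pb:2} for Brownian Motion]
\label{cor:krylov}
In the model \eqref{eq:krylov}, for all $\sigma,\sigma_1>0$, the process $A$ is almost
surely continuous and singular. The measure $dA$ has Hausdorff and packing dimension
$\dm\bigl(\sigma_1/\sqrt{\sigma^2+\sigma_1^2}\bigr)$.
\end{corollary}

\begin{corollary}[Diffusions in Smooth Domains]\label{cor:domain}
Let $D=\{\phi>0\}\subset\R^n$, where $\phi\in C^2(\R^n)$ and $\nabla\phi\ne0$ on
$\partial D$. Let $X$ be a nonexplosive strong solution of
\[
dX_t=\beta(t,X_t)\,dt+\sigma(t,X_t)\,dB_t+\sigma_1(t,X_t)\,dW_t,\qquad X_0\in D,
\]
with $\beta$ locally bounded and $\sigma,\sigma_1$ locally H\"older continuous. Suppose that
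$\sigma^{\mathsf T}\nabla\phi\ne0$ on $[0,\infty)\times\partial D$. Then
Theorem~\ref{thm:main} holds for the exit time from $D$, with
\[
\rho_\tau^2=\frac{|\sigma_1^{\mathsf T}\nabla\phi|^2}
{|\sigma^{\mathsf T}\nabla\phi|^2+|\sigma_1^{\mathsf T}\nabla\phi|^2}(\tau,X_\tau).
\]
If also $\sigma_1^{\mathsf T}\nabla\phi\ne0$ on $[0,\infty)\times\partial D$, then $A$ is
almost surely continuous and singular. If $A$ is almost surely absolutely continuous,
then $\rho_\tau=0$ almost surely on $\{\tau<\infty\}$.
\end{corollary}

\subsection{Mechanism and Proof Strategy}\label{sec:mech}
This subsection is heuristic, and the proofs do not depend on it. The starting point is an
idea of Cao and Huang \cite{CH} from their study of the absorbed SABR model. They condition
on one of the two noises, so that survival becomes a moving-barrier problem for the other.
They then price survival as a Cameron--Martin energy in logarithmic time, and find that it
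stands in a fixed proportion to the energy of the conditioning noise. In their problem
this changes a tail exponent. We apply the same accounting backwards from the exit time,
where it produces a dimension.

\emph{The cost of survival.} Take constant coefficients and unit variance. Seen backwards
from $\tau$, the process looks like $R$, whose drift is $1/R$. The energy of this drift on
$[1,T]$ is
\[
\frac12\int_1^T\E R_s^{-2}\,ds=\frac12\ln T,
\]
which matches the survival probability $T^{-1/2}$ of Brownian motion. The observed noise
looks like $V$, and in its own filtration its drift is $\rho\,\E(R_s^{-1}\mid V_u,\,u\le s)$.
By scaling, the observed noise pays the fraction $\rho^2\kappa(\rho)$ of the total energy.
The hidden noise pays the rest by staying above the barrier that $V$ defines.

\emph{From energy to dimension.} An interval of length $h$ can contain $\tau$ only if the
past of $W$ resembles $V$ on all scales between $h$ and $1$. This has probability about
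$h^{\rho^2\kappa/2}$. Of the $1/h$ intervals, about $h^{-\dm}$ qualify, and they share the
mass. The bound $\dm\le1-\rho^2/\pi$ comes from the mean $\E V_s=\ell\sqrt s$ alone, where
$\ell=\rho\sqrt{8/\pi}$. Indeed, following a square-root profile costs $\ell^2/8$ per unit
of logarithmic time, as in \cite{CH}, and $\ell^2/8=\rho^2/\pi$.

\emph{Steps of the proof.} The coefficients in \eqref{eq:Y} depend on the hidden noise, so
$Y$ is not conditionally Gaussian. We cut the approach to $\tau$ into geometric windows,
freeze the coefficients, and sum over all possible frozen values and exit times. As in the
level-hitting skeleton of \cite{CH}, the sum is affordable because each configuration obeys
a sharp conditional Gaussian bound. Table~\ref{tab:steps} lists the steps.

\begin{table}[ht]\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{2.9cm}
>{\raggedright\arraybackslash}p{5.7cm}>{\raggedright\arraybackslash}p{5cm}}
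\toprule
Step & Conclusion & Source of the estimate\\ \midrule
Proposition~\ref{prop:window} & Given survival over a window of ratio $T$, the conditional
survival probability is near $T^{1/2-\dm}$ & Energy identity; concentration under a convex
constraint\\ \addlinespace
Proposition~\ref{prop:skeleton} & The approach to $\tau$ is majorized by a product $\Pi$ of
independent window factors & Frozen coefficients; iterated conditioning\\ \addlinespace
Section~\ref{sec:main} & At the true configuration, $\mu$ and $\Pi$ have nearly the same
exponent & Three first-moment bounds\\
\bottomrule
\end{tabular}
\caption{The steps in the proof of Theorem~\ref{thm:main}.}\label{tab:steps}
\end{table}

\subsection{Relation to Prior Work}
The closest result is \cite{Kry16}. It belongs to a series of works on the heat equation in
a domain bounded by a Brownian path, and on stochastic equations with gradient noise
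\cite{Kry03a,Kry03b,Ger}. These works show that solutions are H\"older continuous at the
boundary and that the exponent can be very small. Ledger \cite{Led} treats mean-square
boundary regularity on the half-line. The wedge exponent on the left of \eqref{eq:strong}
also underlies his result.

Mallein and Mi\l o\'s \cite{MM} prove that Brownian motion stays above an independent
frozen Brownian path with a persistence exponent strictly larger than $\frac12$. For
constant coefficients this points to the answer to Problem~\ref{pb:1}, because it describes
the conditional density at a fixed time. The dimension depends on a different exponent,
$\dm-\frac12<\frac12$, which belongs to a barrier biased by survival. We do not use their
theorem.

In potential theory, Problem~\ref{pb:2} asks for the dimension of parabolic measure on a
Brownian graph. Kaufman and Wu \cite{KaW} constructed deterministic boundaries with
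singular parabolic measure, and Makarov \cite{Mak} determined the dimension of harmonic
measure in simply connected planar domains. Computing the dimension of a random measure
under a size-biased law goes back to Kahane and Peyri\`ere \cite{KP}. The Gaussian tools
that we use are known and are credited in Section~\ref{sec:prelim}.

\subsection{Scope and Organization}
Formula \eqref{eq:dim} is exact, but we do not evaluate $\kappa$ in closed form. On
$\{\rho_\tau=0\}$ we obtain dimension one and make no claim of absolute continuity. The
case $\alpha_\tau=0$ is excluded. Section~\ref{sec:prelim} collects the tools,
Sections~\ref{sec:window}--\ref{sec:main} prove Theorem~\ref{thm:main}, and
Section~\ref{sec:dim} proves Theorem~\ref{thm:dim} and the corollaries.
Section~\ref{sec:disc} discusses further settings and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

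We write $\varphi$ and $\Phi$ for the standard normal density and distribution function,
and $\|f\|^2=\int_0^T\dot f_s^2\,ds$ for the Cameron--Martin norm of a function with
$f_0=0$. The variable $R_1$ has density $2x^2\varphi(x)$ on $(0,\infty)$. Hence
$\E R_1^{-1}=\sqrt{2/\pi}$ and $\E R_1^{-2}=1$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac2\pi\le\kappa(\rho)\le1,\qquad
a(\rho):=\dm(\rho)-\frac12\in\Bigl[\frac{\orth^2}2,\frac12\Bigr].
\end{equation}

\subsection{Shifts and Likelihood Ratios}
The \emph{shift inequality} \cite{KL} states that, for a real Brownian motion $B$ and a
Borel set $\mathcal A\subset C[0,T]$,
\begin{equation}\label{eq:shift}
\bigl|\Phi^{-1}(\Prob(B+f\in\mathcal A))-\Phi^{-1}(\Prob(B\in\mathcal A))\bigr|\le\|f\|.
\end{equation}
It also holds for a standard Gaussian vector, with the Euclidean norm.

The \emph{innovations formula} (\cite{KZ}, \cite[Ch.~7]{LS}) concerns a process $U$ that is
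the sum of a Brownian motion and an adapted drift $\int\beta_s\,ds$, with
$\E\int\beta_s^2\,ds<\infty$. Put $\hat\beta_s=\E(\beta_s\mid U_r,\,r\le s)$. Then
$N=U-\int\hat\beta\,ds$ is a Brownian motion in the filtration of $U$, the law of $U$ has a
density $L$ with respect to Wiener measure, and almost surely
\begin{equation}\label{eq:innov}
\ln L(U)=\int\hat\beta_s\,dN_s+\frac12\int\hat\beta_s^2\,ds.
\end{equation}

\subsection{Gaussian Measures with a Log-Concave Weight}
Survival is a convex constraint, so conditioning on it preserves two properties of Gaussian
measure. The argument for (i) below is Maurey's \cite{Mau}. The argument for (ii) is the
variance estimate of Eldan's stochastic localization \cite{Eld}; see also \cite{KO}.

\begin{lemma}[Concentration and Contraction]\label{lem:lc}
Let $\xi$ be a random vector in $\R^n$ with density $g(x)=e^{-|x|^2/2}\psi(x)$, where $\psi$
is log-concave.

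\textup{(i)} If $G$ is $\lambda$-Lipschitz and $u<u'$, then
\[
\Prob(G(\xi)\le u)\,\Prob(G(\xi)\ge u')\le\exp\Bigl(-\frac{(u'-u)^2}{4\lambda^2}\Bigr).
\]

\textup{(ii)} If $\zeta$ is an independent standard Gaussian vector and $f(\xi)\in L^2$,
then
\[
\Var\E\bigl(f(\xi)\mid\rho\xi+\orth\zeta\bigr)\le\rho^2\Var f(\xi).
\]
\end{lemma}
\begin{proof}
(i) We have $g(\frac{x+y}2)\ge e^{|x-y|^2/8}\sqrt{g(x)g(y)}$, and the sets $\{G\le u\}$ and
$\{G\ge u'\}$ are at distance at least $r=(u'-u)/\lambda$. Apply the Pr\'ekopa--Leindler
inequality to $g\one_{\{G\le u\}}$, $g\one_{\{G\ge u'\}}$ and $e^{-r^2/8}g$.

(ii) By approximation we may take $f$ bounded. Observe $y_t=t\xi+\widetilde B_t$, where
$\widetilde B$ is an independent Brownian motion in $\R^n$. The posterior of $\xi$ at time
$t$ has density proportional to $e^{y_t\cdot x-t|x|^2/2}g(x)$. By the Brascamp--Lieb
inequality \cite{BL}, its covariance matrix is at most $(1+t)^{-1}$ times the identity.
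The posterior mean of $f(\xi)$ is a martingale with diffusion coefficient
$\Cov_t(f(\xi),\xi)$, where the subscript refers to the posterior. So
$w(t)=\E\Var_tf(\xi)$ satisfies
\[
w'(t)=-\E\,|\Cov_t(f(\xi),\xi)|^2\ge-\frac{w(t)}{1+t}
\]
by the Cauchy--Schwarz inequality. Thus $w(t)\ge w(0)/(1+t)$. At $t=\rho^2/\orth^2$,
observing $y_t$ is equivalent to observing $\rho\xi+\orth\zeta$, and the variance of the
posterior mean is $w(0)-w(t)\le\rho^2w(0)$.
\end{proof}

\section{The Cost of Survival in One Window}\label{sec:window}

In this section $B$ and $W$ are real. Put $\Xi=\rho W+\orth B$ and
$\Xi^\perp=\orth W-\rho B$. These are independent Brownian motions, and
$W=\rho\Xi+\orth\Xi^\perp$. The conditional survival probability
\[
p_T:=\Prob(1+\Xi_s>0\text{ for }0\le s\le T\mid W)
\]
has mean at most $T^{-1/2}$ by the reflection principle. We need its moments of order near
one.

\begin{proposition}[One-Window Estimate]\label{prop:window}
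Let $\rho_0\in(0,1)$. The function $\dm$ is Lipschitz on $[0,\rho_0]$. For every $\eps>0$
there are $\vartheta\in(0,\frac12]$ and $T_0$ such that, for $\rho\in[0,\rho_0]$ and
$T\ge T_0$,
\[
\E\,p_T^{1\pm\vartheta}\le T^{-\frac12\mp\vartheta a(\rho)+\vartheta\eps}.
\]
\end{proposition}

We compute the energy of the observed noise in the Bessel model
(Lemma~\ref{lem:energy}) and carry the value over to Brownian motion conditioned to survive
(Lemma~\ref{lem:overlap}). Convexity then gives a polynomial rate
(Lemma~\ref{lem:conc}), and a barrier comparison gives uniformity in $\rho$
(Lemma~\ref{lem:cont}). It is convenient to impose survival only after time $1$. For
$T\ge2$ let
\[
S_T:=\{\Xi_s>0\text{ for }1\le s\le T\},\qquad Q_T:=\Prob(S_T\mid W),\qquad
\Prob_T^*:=\Prob(\,\cdot\mid S_T).
\]
Then $0<Q_T<1$, $\Prob(S_T)\asymp T^{-1/2}$, and $\Prob^*_T$ has density
$Q_T/\Prob(S_T)$ on $\sigma(W)$.

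\subsection{The Energy of the Observed Noise}
Let $L_T$ be the density of the law of $(V_s-V_1)_{1\le s\le T}$ with respect to Wiener
measure.

\begin{lemma}[Energy Identity]\label{lem:energy}
As $T\to\infty$, $\ln L_T(V)/\ln T\to\frac12\rho^2\kappa(\rho)$ in probability.
\end{lemma}
\begin{proof}
For $0\le r<s$ let $\Gamma_{r,s}=\E(R_s^{-1}\mid V_u-V_r,\ r\le u\le s)$. Then
$\E\Gamma_{r,s}^2\le1/s$. The process $V$ is a Brownian motion plus the drift
$\int\rho R_s^{-1}ds$, so \eqref{eq:innov} gives
\[
\ln L_T(V)=\rho\int_1^T\Gamma_{1,s}\,dN_s+\frac{\rho^2}2\int_1^T\Gamma_{1,s}^2\,ds.
\]
The first term is centred with variance at most $\ln T$, and is negligible.

By scaling, $\sqrt s\,(\Gamma_{1,s},\Gamma_{0,s})$ has the law of
$(\Gamma_{1/s,1},\Gamma_{0,1})$. By martingale convergence, $\Gamma_{r,1}\to\Gamma_{0,1}$
in $L^2$ as $r\downarrow0$. Hence $s\,\E|\Gamma_{1,s}^2-\Gamma_{0,s}^2|\to0$, and we may
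replace $\Gamma_{1,s}$ by $\Gamma_{0,s}$ in the second term.

Realize $(R,Z)$ from a four-dimensional Brownian motion. In logarithmic time, scaling acts
on that motion as the shift of a stationary Ornstein--Uhlenbeck process, which is ergodic.
The variable $e^u\Gamma_{0,e^u}^2$ is the integrable functional $\Gamma_{0,1}^2$ evaluated
along this flow. By the ergodic theorem,
$(\ln T)^{-1}\int_1^T\Gamma_{0,s}^2\,ds\to\kappa(\rho)$ in $L^1$.
\end{proof}

\subsection{Comparison with Conditioned Brownian Motion}
The Bessel model and $\Prob_T^*$ have a common part whose mass does not tend to zero. On
that part their likelihood ratios are comparable.

\begin{lemma}[Overlap]\label{lem:overlap}
There is an absolute constant $c_1>0$ such that, for each $\rho\in[0,1)$ and $\eps>0$ and
all large $T$,
\[
\Prob_T^*\Bigl(\Bigl|\frac{\ln Q_T}{\ln T}+a(\rho)\Bigr|\le\eps\Bigr)\ge c_1.
\]
\end{lemma}
\begin{proof}
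The Bessel process is the Doob transform of killed Brownian motion by the function $x$.
Therefore the increments of $\Xi$ on $[1,T]$ have the law of those of $R$ under
$F\,d\Prob$, where
\[
F=\int_0^\infty2x^2\varphi(x)\,\frac{x+\Xi_T-\Xi_1}{x}\,
\one\{x+\Xi_s-\Xi_1>0\text{ for }1\le s\le T\}\,dx.
\]
Under this measure $\Xi^\perp$ remains an independent Brownian motion. Thus
$L:=\E(F\mid W)$ equals $L_T$ evaluated at the increments of $W$. Put also
$F^*=\one_{S_T}/\Prob(S_T)$ and $L^*=\E(F^*\mid W)=Q_T/\Prob(S_T)$.

By the reflection principle, the event $S_T\cap\{1\le\Xi_1\le2,\ \Xi_T\ge\sqrt T\}$ has
probability at least a constant times $T^{-1/2}$. On this event both $F$ and $F^*$ are at
least a constant times $\sqrt T$; for $F$, keep only $x\ge2$ in the integral. Consequently
the measure $\nu=\min(L,L^*)\,d\Prob$ on $\sigma(W)$ has mass at least
$\E\min(F,F^*)\ge c_0$, for an absolute constant $c_0>0$.

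For $\Lambda>1$ we have $\nu(L>\Lambda L^*)\le\E L/\Lambda=1/\Lambda$, and likewise
$\nu(L^*>\Lambda L)\le1/\Lambda$. Take $\Lambda=8/c_0$. Since $\nu\le L\,d\Prob$,
Lemma~\ref{lem:energy} shows that for large $T$ there is a set of $\nu$-measure at least
$c_0/2$ on which
\[
\Lambda^{-1}\le L^*/L\le\Lambda,\qquad
\Bigl|\frac{\ln L}{\ln T}-\frac{\rho^2\kappa(\rho)}2\Bigr|\le\frac\eps2.
\]
Now use $\nu\le L^*d\Prob$, $Q_T\asymp T^{-1/2}L^*$ and
$a=\frac12-\frac12\rho^2\kappa$.
\end{proof}

\subsection{Concentration and Dependence on the Correlation}
Both remaining lemmas concern the variable $G_T:=-\Phi^{-1}(Q_T)$. Put
$\lambda=\rho_0/\sqrt{1-\rho_0^2}$.

\begin{lemma}[Concentration under Survival]\label{lem:conc}
For $\rho\le\rho_0$, $T\ge2$ and $u<u'$,
\[
\Prob_T^*(G_T<u)\,\Prob_T^*(G_T>u')\le\exp\Bigl(-\frac{(u'-u)^2}{4\lambda^2}\Bigr).
\]
\end{lemma}
\begin{proof}
Choose increasing finite subsets of $[1,T]$ with dense union. Let $S^n$ be the event that
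$\Xi>0$ on the $n$th subset. Let $\xi$ and $\zeta$ be the vectors of normalized increments
of $W$ and $B$ along that subset, starting from time $0$. Then
$S^n=\{\rho\xi+\orth\zeta\in\mathcal K\}$ for an open convex cone $\mathcal K$.

The function $Q^n(\xi)=\Prob(S^n\mid\xi)$ is log-concave by Pr\'ekopa's theorem, and
$\Phi^{-1}(Q^n)$ is $\lambda$-Lipschitz by \eqref{eq:shift}. Given $S^n$, the vector $\xi$
has density proportional to $e^{-|x|^2/2}Q^n(x)$. So Lemma~\ref{lem:lc}(i) gives the claim
with $S^n$ and $Q^n$ in place of $S_T$ and $Q_T$. The events $S^n$ decrease to $S_T$ up to
a null set, because $\min_{[1,T]}\Xi$ has no atom at $0$. Hence $Q^n\to Q_T$ almost surely,
and Fatou's lemma completes the proof.
\end{proof}

To compare different correlations, regard $(\Xi,\Xi^\perp)$ as the given pair and define
$W=\rho\Xi+\orth\Xi^\perp$. Then $\Prob_T^*$ does not depend on $\rho$. We write $G_T^\rho$
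to show the parameter.

\begin{lemma}[Barrier Comparison]\label{lem:cont}
There is $C=C(\rho_0)$ such that, with $\Prob_T^*$-probability at least $1-CT^{-1/2}$,
\[
|G_T^\rho-G_T^{\rho'}|\le C|\rho-\rho'|\sqrt{\ln T}\qquad
\text{for all }\rho,\rho'\in[0,\rho_0].
\]
\end{lemma}
\begin{proof}
For a continuous path $w$, let $\mathsf q(w)$ be the probability that an independent
Brownian motion stays above $-w$ on $[1,T]$. Then $Q_T=\mathsf q(w^\rho)$ with
$w^\rho=\rho^2\Xi/\orth+\rho\,\Xi^\perp$, and
\[
|w^\rho-w^{\rho'}|\le C|\rho-\rho'|\,(|\Xi|+|\Xi^\perp|).
\]
Let $\omega_0$ be the sum of the oscillations of $\Xi$ and $\Xi^\perp$ on $[0,1]$. For
$j\ge1$ let $\omega_j$ be the same sum on $[2^{j-1},2^j]$. Define $f$ by $f_0=0$, by
$f_{2^j}=\omega_0+\dots+\omega_{j+1}$ for $j\ge0$, and by linear interpolation. Then
$f\ge|\Xi|+|\Xi^\perp|$ on $[1,T]$. Since $\mathsf q$ is nondecreasing, \eqref{eq:shift}
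gives $|G_T^\rho-G_T^{\rho'}|\le C|\rho-\rho'|\,\|f\|$.

Moreover $\|f\|^2\le4\sum_{j\le\log_2T+2}2^{-j}\omega_j^2$. Under $\Prob$ the summands are
independent and have a uniformly bounded exponential moment. Hence
$\Prob(\|f\|^2>C\ln T)\le1/T$ for a large $C$. Dividing by $\Prob(S_T)\asymp T^{-1/2}$
proves the lemma.
\end{proof}

\subsection{Assembly}
\begin{proof}[Proof of Proposition~\ref{prop:window}]
Put $g_T=G_T/\sqrt{2\ln T}$. We have $-\Phi^{-1}(x)\sim\sqrt{2\ln(1/x)}$ as $x\downarrow0$,
and $a$ is bounded away from $0$ on $[0,\rho_0]$ by \eqref{eq:jensen}. So $g_T$ is close to
$\sqrt a$ exactly when $\ln Q_T/\ln T$ is close to $-a$, uniformly in $\rho\le\rho_0$ as
$T\to\infty$.

\emph{(a) A uniform rate.} Fix $\rho$ and $\delta>0$. By Lemma~\ref{lem:overlap},
$\Prob_T^*(|g_T-\sqrt a|<\delta)\ge c_1$ for large $T$. Applying Lemma~\ref{lem:conc} on
each side of $\sqrt a$ gives
\begin{equation}\label{eq:rate}
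\Prob_T^*(|g_T-\sqrt a|>2\delta)\le2c_1^{-1}\,T^{-\delta^2/(2\lambda^2)}.
\end{equation}
In particular $g_T\to\sqrt{a(\rho)}$ in $\Prob_T^*$-probability. Lemma~\ref{lem:cont} then
shows that $\sqrt a$, and hence $\dm$, is Lipschitz on $[0,\rho_0]$. Applied to a finite net
of correlations, it also shows that the convergence is uniform. Therefore
\eqref{eq:rate} holds for all $\rho\le\rho_0$ once $T$ exceeds a common threshold. It
follows that there is $c=c(\eps,\rho_0)\in(0,1]$ with
\[
\Prob_T^*\Bigl(\Bigl|\frac{\ln Q_T}{\ln T}+a\Bigr|>\frac\eps2\Bigr)\le T^{-c}
\qquad(\rho\le\rho_0,\ T\text{ large}).
\]

\emph{(b) Moments of $Q_T$.} Take $\vartheta=c/2$. Since
$\E Q_T^{1\pm\vartheta}=\Prob(S_T)\,\E_T^*Q_T^{\pm\vartheta}$, we obtain
\begin{align*}
\E Q_T^{1+\vartheta}&\le\Prob(S_T)\bigl(T^{-\vartheta a+\vartheta\eps/2}+T^{-c}\bigr),\\
\E Q_T^{1-\vartheta}&\le\Prob(S_T)\bigl(T^{\vartheta a+\vartheta\eps/2}
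+T^{2\vartheta-c}\bigr)+T^{-2(1-\vartheta)}.
\end{align*}
The last term accounts for $\{Q_T<T^{-2}\}$. Thus
$\E Q_T^{1\pm\vartheta}\le CT^{-1/2\mp\vartheta a+\vartheta\eps/2}$.

\emph{(c) Return to $p_T$.} Shift $B$ by $(s\wedge1)/\orth$. With
$\mathcal E=\exp(B_1/\orth-1/(2\orth^2))$, the Cameron--Martin formula gives
\[
p_T\le\E(\mathcal E\one_{S_T}\mid W)
\le T^{\vartheta\eps/4}Q_T+\E\bigl[\mathcal E;\ \mathcal E>T^{\vartheta\eps/4}\bigr].
\]
The last term is at most $T^{-2}$ for large $T$, uniformly in $\rho\le\rho_0$. Raise this
bound to the power $1\pm\vartheta\in[\frac12,\frac32]$ and use (b). The extra factor is at
most a constant times $T^{3\vartheta\eps/8}$, and the proposition follows.
\end{proof}

\section{A Skeleton for the Approach to the Boundary}\label{sec:skeleton}

We return to \eqref{eq:Y} and write $\Sigma=(\alpha,\gamma)\in\R^{m_0}$, where
$m_0=m+m'$. For an integer $M\ge2$, let $\Omega_M$ be the event that $1/M\le\tau\le M$,
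that $|\alpha_\tau|\ge1/M$, and that
\[
|b_s|\le M,\qquad|\Sigma_s|\le M,\qquad|\Sigma_s-\Sigma_r|\le M|s-r|^{1/M}
\qquad(r,s\in[0,\tau]).
\]
By (A), these events cover $\{\tau<\infty\}$ up to a null set. Fix $M$ and an integer
$N>M$. The asymptotic parameter is an integer $k\to\infty$, and we put
\[
\eta=2^{-k},\qquad h=\eta^N.
\]
Constants may depend on $M$, $N$ and $m_0$, but not on $k$.

A \emph{configuration} is a pair $(t,v)$ with $t\in h\mathbb Z\cap[1/(2M),M]$ and
\[
v=(v',v'')\in\eta\mathbb Z^m\times\eta\mathbb Z^{m'},\qquad|v|\le2M,\qquad|v'|\ge1/(2M).
\]
There are $O(\eta^{-N-m_0})$ configurations. The correlation $\rho_v=|v''|/|v|$ is at most
$\rho_0:=(1-1/(16M^4))^{1/2}$. On $\Omega_M$, define the \emph{true configuration} by
requiring that $\tau\in(t,t+h]$ and that $v$ be a lattice point nearest to $\Sigma_\tau$.
It is a configuration for all large $k$.

\begin{proposition}[Product Majorant]\label{prop:skeleton}
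For large $k$ one can associate to each configuration an event $E(t,v)$ and a
$\sigma(W)$-measurable variable $\Pi(t,v)$ with the following properties.

\textup{(i)} Almost surely on $\Omega_M$, the event of the true configuration occurs for
all large $k$.

\textup{(ii)} $\Prob(E(t,v)\mid W)\le\Pi(t,v)$.

\textup{(iii)} $\Pi(t,v)$ is a product of $N-M$ independent variables, each distributed as
$4Mk\sqrt\eta\,p_T$ with correlation $\rho_v$ and $T=|v|^2/(2k^2\eta)$.
\end{proposition}

To define the events, put
\[
t_j=t+h-\eta^j\quad(M\le j\le N),\qquad e_j=k\,\eta^{(j+1)/2},\qquad
\Xi^v=v'\cdot B+v''\cdot W.
\]
Thus $t_N=t$, and $t_M>0$ for large $k$. For $M\le j<N$ let
\begin{align*}
E_j'&=\bigl\{|Y_{t_j}+\Xi^v_{t_{j+1}}-\Xi^v_{t_j}|\le e_j\bigr\},\\
E_j''&=\bigl\{\Xi^v_s-\Xi^v_{t_{j+1}}>-e_j\text{ for }t_{j+1}-\tfrac12\eta^j\le s\le
t_{j+1}\bigr\},
\end{align*}
and let $E(t,v)=\bigcap_j(E_j'\cap E_j'')$. The first event says that the frozen process
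ends the window $[t_j,t_{j+1}]$ near the boundary. The second says that it survives, when
read backwards from the end of the window.

\subsection{Freezing the Coefficients}
The error made by freezing has relative size about $\eta$, whereas the events tolerate a
relative error of about $\sqrt\eta$.

\begin{lemma}[Frozen Coefficients]\label{lem:freeze}
Almost surely on $\Omega_M$, for all large $k$, the true configuration satisfies, for
$M\le j<N$,
\[
\sup_{t_j\le s\le t_{j+1}}\bigl|Y_s-Y_{t_j}-(\Xi^v_s-\Xi^v_{t_j})\bigr|\le\frac{e_j}4,
\qquad 0<Y_{t_{j+1}}\le\frac{e_j}2.
\]
\end{lemma}
\begin{proof}
Let $C_1=M+\sqrt{m_0}$. For deterministic $(t,v,j)$ consider the local martingale
$\Delta_s=\int_{t_j}^s(\Sigma_r-v)\cdot d(B,W)_r$. The exponential martingale inequality
\cite[Ch.~IV]{RY} gives
\[
\Prob\Bigl(\sup_{t_j\le s\le t_{j+1}}|\Delta_s|\ge C_1k\eta^{1+j/2},\
\langle\Delta\rangle_{t_{j+1}}\le C_1^2\eta^{2+j}\Bigr)\le2e^{-k^2/2}.
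\]
There are $e^{O(k)}$ triples $(t,v,j)$. By the Borel--Cantelli lemma, none of these events
occurs for large $k$.

For the true configuration, $\tau-t_M\le\eta^M$, so $|\Sigma_s-v|\le C_1\eta$ on
$[t_M,\tau]$. The condition on the bracket therefore holds, and
$|\Delta|<C_1k\eta^{1+j/2}$ on the $j$th window. The drift contributes at most
$M\eta^j\le M\eta^{1+j/2}$. The sum of the two errors is at most $e_j/4$ for large $k$.

On $[0,\tau]$ the martingale part of $Y$ is a Brownian motion run on a clock of rate at
most $M^2$. We have $Y_\tau=0$ and $0<\tau-t_{j+1}\le\eta^{j+1}$. L\'evy's modulus of
continuity now gives $0<Y_{t_{j+1}}\le C\sqrt k\,\eta^{(j+1)/2}\le e_j/2$ for large $k$.
\end{proof}

\subsection{Assembly}
\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
Lemma~\ref{lem:freeze} gives $E_j'$ directly. Since $Y>0$ before $\tau$, it also gives
\[
\Xi^v_s-\Xi^v_{t_{j+1}}\ge Y_s-Y_{t_{j+1}}-\frac{e_j}2>-e_j\qquad(t_j\le s\le t_{j+1}),
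\]
and hence $E_j''$. This proves (i).

Now fix a deterministic configuration. Put $P_j=\Prob(E_j''\mid W)$ and
$\mathcal G_j=\mathcal F_{t_j}\vee\sigma(W)$. The increments of $B$ after $t_j$ are
independent of $\mathcal G_j$. Condition on $\mathcal G_j$ and on the increments of $B$ in
the last $\frac12\eta^j$ units of time of the window. This determines whether $E_j''$
occurs. The remaining part of the window has length $(\frac12-\eta)\eta^j\ge\frac14\eta^j$.
So the variable in $E_j'$ is conditionally Gaussian with standard deviation at least
$\eta^{j/2}/(4M)$. It lies in $[-e_j,e_j]$ with probability at most $4Mk\sqrt\eta$.
Therefore
\[
\Prob(E_j'\cap E_j''\mid\mathcal G_j)\le4Mk\sqrt\eta\,P_j.
\]
Since $E_j'\cap E_j''\in\mathcal G_{j+1}$, successive conditioning proves (ii) with
$\Pi(t,v)=\prod_j4Mk\sqrt\eta\,P_j$.

The variables $P_j$ depend on increments of $W$ in disjoint windows and are independent.
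Reverse time at $t_{j+1}$ and divide $\Xi^v$ by $|v|$. Then $P_j$ is the conditional
probability of survival from the height $e_j/|v|$ for the time $\frac12\eta^j$, with
correlation $\rho_v$. Brownian scaling gives (iii).
\end{proof}

\section{Proof of the Local Dimension Formula}\label{sec:main}

The measure $\mu$ need not be bounded by $\Pi$, from either side. However, the two have
nearly the same total expectation, and this forces them to be comparable at the true
configuration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M$ and $\eps\in(0,1)$. Let $\vartheta$ be given by Proposition~\ref{prop:window} for
$\eps$ and the value $\rho_0$ of Section~\ref{sec:skeleton}; it does not depend on $N$. Put
$K=M+m_0+1$, and choose $N$ so large that $n:=N-M$ satisfies $n\vartheta\eps\ge K$. Then
$M/N\le K/N\le\eps$.

Write $\dm_v=\dm(\rho_v)$. In Proposition~\ref{prop:skeleton}(iii) we have
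$T=\eta^{-1+o(1)}$. Hence, uniformly over configurations,
\begin{equation}\label{eq:Pi}
\E\Pi\le\eta^{n-o(1)},\qquad
\E\Pi^{1\pm\vartheta}\le\eta^{n(1\pm\vartheta\dm_v-\vartheta\eps)-o(1)}.
\end{equation}
For each configuration put $I_t=(t,t+h]$ and $\tilde I_t=(t-h,t+2h]$. All sums below are
over configurations.

\emph{(a) The size of $\Pi$.} Call $\Pi(t,v)$ \emph{regular} if
\[
\eta^{n(\dm_v+2\eps)}\le\Pi(t,v)\le\eta^{n(\dm_v-2\eps)}.
\]
By Proposition~\ref{prop:skeleton}(ii) and \eqref{eq:Pi},
\begin{align*}
\Prob(E(t,v),\ \Pi\text{ not regular})&\le\E[\Pi;\ \Pi\text{ not regular}]\\
&\le\eta^{-\vartheta n(\dm_v-2\eps)}\E\Pi^{1+\vartheta}
+\eta^{\vartheta n(\dm_v+2\eps)}\E\Pi^{1-\vartheta}
\le\eta^{n+n\vartheta\eps-o(1)}.
\end{align*}
The sum of these probabilities is at most
$\eta^{n\vartheta\eps-M-m_0-o(1)}\le\eta^{1-o(1)}$.

\emph{(b) The mass is not much smaller than $\Pi$.} Conditioning on $W$ gives
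\[
\sum\Prob\bigl(\tau\in I_t,\ \mu(I_t)<\eta^K\Pi\bigr)
=\sum\E\bigl[\mu(I_t);\ \mu(I_t)<\eta^K\Pi\bigr]
\le\eta^K\sum\E\Pi\le\eta^{1-o(1)}.
\]

\emph{(c) The mass is not much larger than $\Pi$.} Each point lies in at most three of the
intervals $\tilde I_t$. By Proposition~\ref{prop:skeleton}(ii),
\[
\sum\Prob\bigl(E(t,v),\ \Pi<\eta^K\mu(\tilde I_t)\bigr)
\le\eta^K\sum\E\mu(\tilde I_t)=O(\eta^{K-m_0})=O(\eta).
\]

\emph{(d) Conclusion.} The three bounds are summable in $k$. Combine the Borel--Cantelli
lemma with Proposition~\ref{prop:skeleton}(i). Almost surely on $\Omega_M$, for all large
$k$, the true configuration satisfies
\[
\eta^{n(\dm_v+2\eps)+K}\le\mu(I_t)\le\mu([\tau-h,\tau+h])\le\mu(\tilde I_t)
\le\eta^{n(\dm_v-2\eps)-K}.
\]
Since $h=\eta^N$, this implies
\[
\Bigl|\frac{\ln\mu([\tau-h,\tau+h])}{\ln h}-\dm_v\Bigr|\le4\eps.
\]
As $k\to\infty$, $\rho_v\to\rho_\tau$, so $\dm_v\to\dm(\rho_\tau)$ by
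Proposition~\ref{prop:window}. The mass of $[\tau-r,\tau+r]$ is monotone in $r$, and the
ratio of consecutive values of $\ln h$ tends to $1$. Thus every limit point of
$\ln\mu([\tau-r,\tau+r])/\ln r$ as $r\downarrow0$ is within $4\eps$ of $\dm(\rho_\tau)$.
Let $\eps\downarrow0$ along a sequence, and take the union over $M$.
\end{proof}

\section{The Dimension Function}\label{sec:dim}

Bounds on $\dm$ come from giving the observer less information, from the contraction
property of Lemma~\ref{lem:lc}, and from a second moment.

\subsection{Proof of Theorem \ref{thm:dim}}
\begin{proof}
The local Lipschitz property is part of Proposition~\ref{prop:window}.

\emph{Monotonicity.} Let $0\le\rho'<\rho$, and let $Z'$ be another independent Brownian
motion. The process $(\rho'/\rho)V+(1-\rho'^2/\rho^2)^{1/2}Z'$ has the same joint law with
$R$ as the observation with parameter $\rho'$. By the conditional Jensen inequality,
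$\kappa(\rho')\le\kappa(\rho)$. Since $\kappa>0$, the function $\dm$ is strictly
decreasing.

\emph{Proof of \eqref{eq:weak}.} The upper bound is \eqref{eq:jensen}. For the lower bound,
sample $R$ at the times $i/n$, $1\le i\le n$. Relative to the same sample of Brownian
motion, its density on $(0,\infty)^n$ is proportional to
\[
x_1x_n\prod_{i<n}\bigl(1-e^{-2nx_ix_{i+1}}\bigr).
\]
This function is log-concave, because $\sqrt{xy}$ is concave and $\ln(1-e^{-z^2})$ is
concave and increasing for $z>0$. Apply Lemma~\ref{lem:lc}(ii) to the normalized increments
of $R$, with $f=R_1^{-1}$. Let $n\to\infty$ through powers of two. Martingale convergence
gives
\[
\kappa(\rho)-\frac2\pi\le\rho^2\Var R_1^{-1}=\rho^2\Bigl(1-\frac2\pi\Bigr),
\]
which is the lower bound.

\emph{Upper bound in \eqref{eq:strong}.} We may assume $\rho>0$. Observe $V_1$ only. For
$y\in\R$ let $\chi_y$ be the positive part of a normal variable with mean $\rho y$ and
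variance $\orth^2$. By Bayes' formula, $V_1$ has density $2\varphi(y)\,\E\chi_y^2$, and
$\E(R_1^{-1}\mid V_1=y)=\E\chi_y/\E\chi_y^2$. For $y>0$ we have $\E\chi_y\ge\rho y$ and
$\E\chi_y^2\le\rho^2y^2+\orth^2$. Hence
\[
\kappa(\rho)\ge2\int_0^\infty\frac{\rho^2y^2\,\varphi(y)}{\rho^2y^2+\orth^2}\,dy
\ge1-2\varphi(0)\int_0^\infty\frac{\orth^2\,dy}{\rho^2y^2+\orth^2}
=1-\sqrt{\frac\pi2}\,\frac{\orth}{\rho}.
\]
Substitute this in \eqref{eq:dim}.

\emph{Lower bound in \eqref{eq:strong}.} We use the notation of Section~\ref{sec:window}.
The number $\E p_T^2$ is the probability that two Brownian motions with correlation
$\rho^2$, both started at $1$, stay positive until $T$. After a linear map, this is the
survival probability of planar Brownian motion in a wedge of angle $\arccos(-\rho^2)$. By
Spitzer's theorem \cite{Spi}, the exit time from that wedge has finite moments of every
order $q<\pi/(2\arccos(-\rho^2))$. So $\E p_T^2=O(T^{-q})$ for such $q$.

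Bounded increasing functionals of Brownian motion are positively correlated \cite{Bar}.
Applied to $B$, this gives $p_T\ge p_1Q_T$. Applied to $W$, it then gives
$\E p_T^2\ge\E p_1^2\,\E Q_T^2$. By Lemma~\ref{lem:overlap}, for every $\eps>0$,
\[
\E Q_T^2=\Prob(S_T)\,\E_T^*Q_T\ge cT^{-\dm(\rho)-\eps}\qquad(T\text{ large}).
\]
Hence $\dm(\rho)\ge q$. Finally, $\arccos(-\rho^2)\le\pi-\sqrt2\,\orth$, so
$\dm(\rho)\ge\frac12+\orth/(\sqrt2\,\pi)$. This yields the last assertions of the theorem.
\end{proof}

\subsection{Proof of the Corollaries}
\begin{proof}[Proof of Corollaries~\ref{cor:krylov} and~\ref{cor:domain}]
In Corollary~\ref{cor:domain}, take $Y=\phi(X)$. It\^o's formula gives \eqref{eq:Y} with
$\alpha=\sigma^{\mathsf T}\nabla\phi(X)$, $\gamma=\sigma_1^{\mathsf T}\nabla\phi(X)$ and a
locally bounded drift. The paths of $X$ are locally H\"older continuous, so (A) holds.

Disintegrate Theorem~\ref{thm:main} with respect to $W$. For almost every $W$, the local
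dimension of $\mu$ exists and exceeds $\frac12$ at $\mu$-almost every point. So $\mu$ has
no atoms, and $A$ is continuous. At Lebesgue-almost every $t$ we have
$\mu([t-r,t+r])=O(r)$. The set where the local dimension is less than $1$ is therefore
Lebesgue null. By Theorem~\ref{thm:dim}, $\tau$ belongs to this set almost surely on
$\{\tau<\infty,\ \rho_\tau>0\}$. This proves both assertions on singularity and absolute
continuity.

Corollary~\ref{cor:krylov} is the case $\phi(x)=x(1-x)$, in which $\rho_\tau$ is constant.
A measure whose local dimension is almost everywhere equal to a constant has that constant
as its Hausdorff and packing dimension \cite[Ch.~10]{Fal}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Changes of Measure}
Theorem~\ref{thm:main} remains true if $\mu$ is computed under any probability measure
equivalent to $\Prob$. The new conditional law has a positive density with respect to the
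old one. By the Lebesgue--Besicovitch differentiation theorem, the ratio of the masses of
$[\tau-r,\tau+r]$ then has a positive finite limit. This covers filtering models in which
the observation contains a drift depending on the hidden state, whenever Girsanov's
theorem reduces them to \eqref{eq:Y}.

\subsection{Stochastic Volatility}
Let $dS_t=\varsigma_t\,c(S_t)(\rho\,dW_t+\orth\,dB_t)$ have a nonexplosive strong solution,
with $|\rho|<1$. Suppose that $\varsigma$ is positive, adapted and locally H\"older
continuous, and that $c$ is locally H\"older continuous. Let $\tau$ be the hitting time of
a level other than $S_0$ at which $c\ne0$. Then (A) holds, and the law of $\tau$ given $W$
has local dimension $\dm(|\rho|)$. This includes positive barriers in the SABR and rough
Bergomi models. In particular, the roughness of the volatility does not affect the
dimension. Absorption of the SABR forward at zero, the setting of \cite{CH}, is not
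covered, since the diffusion coefficient vanishes there.

\section{Conclusion}\label{sec:concl}
Any nonzero correlation at the boundary makes the conditional law of an exit time singular,
so weak observation does not restore an intensity. The local dimension depends on that
correlation alone. Its deficit from one is the part of the energy of survival that is paid
by the observed noise.

Three questions remain: whether $\kappa$ has a closed form, what the fluctuations of
$\ln\mu([\tau-r,\tau+r])$ around its leading term are, and what replaces $\dm$ at a
boundary where the hidden noise degenerates.

\end{document}
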